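\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline{l}}
\newcommand{\ueta}{\underline{\eta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{recipe}[thm]{Recipe}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Adams conjecture and Jacquet modules]{The Adams conjecture, raising operators, and Jacquet modules}
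\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a representation $\pi$ in a local Arthur packet $\Pi_\psi$ of a $p$-adic symplectic group, Baki\'c and Hanzer defined a threshold $d(\pi,\psi)$ from which the theta lifts of $\pi$ satisfy the Adams conjecture. A theorem of Hazeltine says that applying a raising operator to $\psi$ cannot increase this threshold. We give a short proof which replaces Xu's nonvanishing algorithm by a criterion involving the powers of one Jacquet functor. The proof also determines exactly how the threshold changes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\mathbb{Q}_p$ and a nontrivial additive character of $F$. Let $G=\Sp(W_n)$, where $W_n$ is a symplectic space of dimension $n$. Fix also a Witt tower of even-dimensional quadratic spaces $V_m$, $\dim V_m=m$, whose orthogonal groups $H_m$ are quasi-split, and let $\chi_V$ be its discriminant character. For an irreducible representation $\pi$ of $G$, we write $\theta_{-\alpha}(\pi)$ for its theta lift to $H_m$, where $\alpha=m-n-1$. This lift is irreducible or zero (\cite{GT16}). Throughout, $\alpha$ is odd and positive.

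Arthur attached a finite packet of representations $\Pi_\psi$ to each local Arthur parameter $\psi$ of these groups (\cite{Art13}). Adams had predicted how such packets should behave under the theta correspondence. Below, $S_b$ is the irreducible algebraic representation of $\SL_2(\BC)$ of dimension $b$.

\begin{conj}[The Adams conjecture, \cite{Ada89}]\label{conj Adams}
If $\pi\in\Pi_\psi$, then $\theta_{-\alpha}(\pi)$ is zero or belongs to the packet of
\[
\psi_\alpha=(\chi_V\otimes\psi)\oplus(\one\otimes S_1\otimes S_\alpha).
\]
\end{conj}

M{\oe}glin proved this for large $\alpha$ and found counterexamples for small $\alpha$ (\cite{Moe11c}). Starting from her description of the high lifts, Baki\'c and Hanzer defined a candidate $\pi_\alpha\in\Pi_{\psi_\alpha}\cup\{0\}$ for each lift (see Recipe \ref{recipe}). Let $d(\pi,\psi)$ be the least $\alpha_0$ such that $\pi_\alpha\neq0$ for all $\alpha\geq\alpha_0$.

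\begin{thm}[{\cite[Theorems A and C]{BH22}}]\label{thm BH}
Let $\pi\in\Pi_\psi$, with $\psi$ bounded on the Weil group. Then $\theta_{-\alpha}(\pi)\in\Pi_{\psi_\alpha}$ exactly when $\alpha\geq d(\pi,\psi)$.
\end{thm}

The parameter $\psi$ is not determined by $\pi$. The possible choices are connected by the raising operators of Hazeltine, Liu, and Lo (\cite{HLL22}; see Definition \ref{def raising}), each of which makes a parameter more tempered. Baki\'c and Hanzer suggested that more tempered parameters should have lower thresholds. This is the content of the following theorem of Hazeltine, and our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.3]{Haz24}}]\label{thm main}
If $T$ is a raising operator and $\pi\in\Pi_\psi\cap\Pi_{T(\psi)}$, then
\[
d(\pi,T(\psi))\leq d(\pi,\psi).
\]
\end{thm}

Our argument gives an equality. For an integer $x\geq1$, let $k_\psi(x)$ be the number of summands of $\psi$, counted with multiplicity, of the form
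\[
\chi_V\otimes S_a\otimes S_{a+2x}\qquad(a\geq1).
\]

\begin{thm}\label{thm exact}
Suppose that $\psi'$ is obtained from $\psi$ by a sequence of raising operators and that $\pi\in\Pi_\psi\cap\Pi_{\psi'}$. Then
\[
d(\pi,\psi)=\max\Big(\{d(\pi,\psi')\}\cup\{2x+1 \mid k_{\psi'}(x)<k_\psi(x)\}\Big).
\]
\end{thm}

Theorem \ref{thm main} follows by taking $\psi'=T(\psi)$. By \cite{HLL22}, the parameters whose packets contain $\pi$ have a greatest element $\psi^{max}(\pi)$ and a least element $\psi^{min}(\pi)$ for the order generated by the raising operators. So we also recover the inequalities
\[
d(\pi,\psi^{max}(\pi))\leq d(\pi,\psi)\leq d(\pi,\psi^{min}(\pi))
\]
of \cite[Theorem 1.5]{Haz24}. Moreover, Theorem \ref{thm exact} computes every $d(\pi,\psi)$ from $d(\pi,\psi^{max}(\pi))$. A formula of this shape was anticipated in \cite[\S1]{Haz24}; see Remark \ref{rmk compare}.

The proof in \cite{Haz24} follows Xu's nonvanishing algorithm (\cite[\S8]{Xu21}) for several representations at once and compares the resulting conditions branch by branch. The idea here is to read the nonvanishing of $\pi_{\alpha-2}$ from the representation $\pi_\alpha$ itself. For $\alpha=2x+1\geq3$ with $\pi_\alpha\neq0$, we show in Proposition \ref{prop criterion} that
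\begin{equation}\label{eqn criterion}
\pi_{\alpha-2}\neq0\quad\Longleftrightarrow\quad
\big(\Jac_{|\cdot|^{-x}}\big)^{k_\psi(x)+1}(\pi_\alpha)\neq0.
\end{equation}
A raising operator cannot increase $k_\psi(x)$, so it can only make the condition on the right easier to satisfy. This gives the theorem for all raising operators at once, and on going up and going down towers alike.

Besides standard facts on Jacquet modules, we quote the basic properties of M{\oe}glin's construction (Theorems \ref{thm gp} and \ref{thm construction}) and her theorem for large $\alpha$ (Theorem \ref{thm high}). We do not use Xu's algorithm or the action of the operators on M{\oe}glin's data $(\ul,\ueta)$. Theorem \ref{thm BH} explains the meaning of $d(\pi,\psi)$, but it is not needed in the proof.

Several ingredients have precedents. Orders of derivatives are used to compare intersecting packets in \cite{Ato23,HLL22}. The closest relative of \eqref{eqn criterion} known to us is M{\oe}glin's study, by normalized intertwining operators, of the passage from a summand $\rho\otimes S_a\otimes S_{b-2}$ to $\rho\otimes S_a\otimes S_b$ (\cite{Moe11b}). The orders of vanishing of those operators are shown to be monotone under raising operators in \cite{HLL22}. Our use of the Serre relations comes from the theory of affine Hecke algebras (see \cite{Gro99}), and Lemma \ref{lem rank two} is modeled on a local property of crystals of type $A_2$ (see \cite{Ste03}).

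The paper is organized as follows. In \S\ref{sec setup}, we state the results that we quote and reduce to good parity. In \S\ref{sec criterion}, we prove \eqref{eqn criterion}. In \S\ref{sec proof}, we deduce Theorems \ref{thm main} and \ref{thm exact} and give an example.

\section{Setup}\label{sec setup}

\subsection{Representations}
We work in Grothendieck groups of smooth representations of finite length, and $Y\leq X$ means that $X-Y$ is effective. Normalized parabolic induction is written $\times$ and $\rtimes$, and $\tau^r=\tau\times\cdots\times\tau$ has $r$ factors.

Let $\sigma$ be an irreducible supercuspidal representation of $\GL_d(F)$ and $X$ a representation of $H_m$. Write the normalized Jacquet module of $X$ for the Levi subgroup $\GL_d(F)\times H_{m-2d}$ as a sum of irreducible representations $\sum_i\tau_i\otimes Y_i$ (the empty sum if there is no such Levi subgroup). We put $\Jac_\sigma X=\sum_{\tau_i\cong\sigma}Y_i$, and make the same definition for general linear groups. For an integer $y\geq1$, set
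\[
\nu_y=|\cdot|^{-y},\qquad J_y=\Jac_{\nu_y}.
\]
A \emph{word} is a possibly empty composition of operators $J_y$, which are its \emph{letters}. Words are additive and preserve $\leq$. We use two standard facts.

\begin{lemma}\label{lem standard}\leavevmode
\begin{enumerate}
\item If $X$ is irreducible and $J_{y_r}\cdots J_{y_1}X\neq0$, then
\[
X\hookrightarrow\nu_{y_1}\times\cdots\times\nu_{y_r}\rtimes Y
\]
for some irreducible $Y\leq J_{y_r}\cdots J_{y_1}X$.
\item If the cuspidal supports of $\tau$ and $\tau'$ consist of characters $\nu_z$ with $z\geq1$, then
\begin{align*}
J_y(\tau\times\tau')&=(J_y\tau)\times\tau'+\tau\times J_y\tau',\\
J_y(\tau\rtimes Y)&=(J_y\tau)\rtimes Y+\tau\rtimes J_yY.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the generalized $\nu_{y_1}\otimes\cdots\otimes\nu_{y_r}$-eigenspace of $\GL_1(F)^r$ is a direct summand of the Jacquet module of $X$. Take an irreducible quotient of it and apply Frobenius reciprocity. Part (2) is the geometric lemma (\cite{Zel80,Tad95}; see \cite{MT02} for even orthogonal groups). The terms involving $\tau^\vee$ do not contribute, since its exponents are positive.
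\end{proof}

\subsection{Local Arthur packets}
We view a local Arthur parameter of $G$ or $H_m$ as an orthogonal representation
\[
\psi=\bigoplus_i\rho_i|\cdot|^{s_i}\otimes S_{a_i}\otimes S_{b_i},\qquad -\tfrac12<s_i<\tfrac12,
\]
of $W_F\times\SL_2(\BC)\times\SL_2(\BC)$. Each $\rho_i$ is irreducible and bounded, and is identified with a unitary supercuspidal representation of a general linear group. A summand has \emph{good parity} if it is itself orthogonal; in particular, $s_i=0$ for such a summand. Let $\psi_{gp}$ be the sum of the summands of good parity, and write $\psi=\psi_0\oplus\psi_{gp}\oplus\psi_0^\vee$.

\begin{thm}[{\cite[Proposition 5.1]{Moe11b}}]\label{thm gp}
Let $\tau$ be the irreducible representation of a general linear group with Arthur parameter $\psi_0$. The representations $\tau\rtimes\pi_{gp}$ with $\pi_{gp}\in\Pi_{\psi_{gp}}$ are irreducible, and they form $\Pi_\psi$.
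\end{thm}

\subsection{Raising operators}
Write $[A,\beta]_\rho=\rho\otimes S_{A+\beta+1}\otimes S_{A-\beta+1}$, so that $A\geq|\beta|$. In this notation, $k_\psi(x)$ counts the summands $[A,-x]_{\chi_V}$, all of which have good parity.

\begin{defn}[\cite{HLL22}]\label{def raising}
Consider the following operations on $\psi_{gp}$.
\begin{enumerate}
\item $dual$ replaces every summand $[A,\beta]_\rho$ by $[A,-\beta]_\rho$.
\item $ui_{i,j}$ makes the replacement
\[
[A_i,\beta_i]_\rho\oplus[A_j,\beta_j]_\rho\longmapsto[A_j,\beta_i]_\rho\oplus[A_i,\beta_j]_\rho.
\]
It requires that $A_j\geq A_i+1\geq\beta_j>\beta_i$ and that no summand $[A,\beta]_\rho$ has both $A_i<A<A_j$ and $\beta_i<\beta<\beta_j$. When $\beta_j=A_i+1$, the last term is absent and $ui_{i,j}$ is said to be of type 3'.
\item $dual_i^-$ replaces one summand $[A_i,-\frac12]_\rho$ by $[A_i,\frac12]_\rho$.
\end{enumerate}
The \emph{raising operators} are $ui_{i,j}^{-1}$, $dual\circ ui_{i,j}\circ dual$, and $dual_i^-$. They leave $\psi_0$ unchanged, and they act as the identity when their requirements are not met.
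\end{defn}

\subsection{M{\oe}glin's parameterization}\label{sec Moeglin}
Let $\Psi$ be a parameter of good parity for $H_m$. The \emph{Jordan block} of a summand $[A,\beta]_\rho$ is $(\rho,A,B,\zeta)$, where $B=|\beta|$, $\zeta=\pm1$, and $\beta=\zeta B$. When $B=0$, a choice of $\zeta$ is fixed. A total order on the blocks is \emph{admissible} if
\[
A>A'\text{ and }B>B'\quad\Longrightarrow\quad(\rho,A,B,\zeta)>(\rho,A',B',\zeta).
\]
M{\oe}glin's data $(\ul,\ueta)$ assign to each block an integer $0\leq l\leq\frac{A-B+1}{2}$ and a sign $\eta$. They are subject to one sign condition, which depends only on the tower and the numbers $A-B$.

Fix an admissible order and data $(\ul,\ueta)$. Add $t_i$ to the entries $A$ and $B$ of the $i$-th block, where $0\ll t_1\ll t_2\ll\cdots$ are integers. This gives a parameter $\Psi_\gg$ whose intervals $[B,A]$ are disjoint, and M{\oe}glin attaches to it an irreducible representation $\pi(\Psi_\gg,\ul,\ueta)$. To \emph{lower} a block by one step, from $(\rho,A,B,\zeta)$ to $(\rho,A-1,B-1,\zeta)$, means to apply
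\begin{equation}\label{eqn step}
\Jac_{\rho|\cdot|^{\zeta A}}\circ\cdots\circ\Jac_{\rho|\cdot|^{\zeta(B+1)}}\circ\Jac_{\rho|\cdot|^{\zeta B}}.
\end{equation}
Starting from $\pi(\Psi_\gg,\ul,\ueta)$, lower the smallest block $t_1$ times, then the next block $t_2$ times, and so on. The result is denoted by $\pi_>(\Psi,\ul,\ueta)$.

\begin{thm}[M{\oe}glin, Xu]\label{thm construction}\leavevmode
\begin{enumerate}
\item The representation $\pi_>(\Psi,\ul,\ueta)$ is independent of the $t_i$ and is irreducible or zero. For a fixed admissible order, the nonzero ones form $\Pi_\Psi$.
\item If $X\in\Pi_\Psi$ and $\Psi$ has exactly $r$ blocks of the form $(\one,A,y,-1)$ for a given $y\geq1$, then $J_y^{r+1}X=0$.
\item Suppose that admissible orders $>$ and $>'$ differ by the exchange of two adjacent blocks. There is a map $R$, defined on a set of data which includes all those with $\pi_>(\Psi,\ul,\ueta)\neq0$, such that
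\[
\pi_>(\Psi,\ul,\ueta)=\pi_{>'}(\Psi,R(\ul,\ueta)).
\]
The map and its domain depend on the two blocks only through their signs $\zeta$ and their lengths $A-B$. It is the identity if the blocks have different $\rho$, and it never changes the data of the other blocks.
\end{enumerate}
\end{thm}

For (1), see \cite[Proposition 2.8.1]{Moe10} and \cite[Proposition 8.5, Corollary 8.7]{Xu17}. Part (2) is in \cite[Proposition 8.3]{Xu17}, and (3) is the row exchange of \cite[\S6]{Xu21}.

We call the representation reached after any number of the steps \eqref{eqn step} a \emph{stage} of the construction. The order is still admissible for the blocks in their positions at that moment, and the stage is the result of the same construction for the parameter which they form. So by (1), \emph{each stage is zero or an irreducible member of the packet of that parameter}.

\subsection{The Adams conjecture}
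Let $\psi$ be a parameter of good parity for $G$, and let $\pi\in\Pi_\psi$. For $\alpha=2x+1$, the blocks of $\psi_\alpha$ are those of $\chi_V\otimes\psi$ together with the \emph{added block} $(\one,x,x,-1)$. The added block keeps the sign $-1$ when $x=0$.

\begin{thm}[\cite{Moe11c}; see also \cite{BH22}]\label{thm high}
For all sufficiently large $\alpha$, we have $\theta_{-\alpha}(\pi)=\pi_>(\psi_\alpha,\ul,\ueta)\neq0$, where the added block is the largest, and the order and the data do not depend on $\alpha$.
\end{thm}

\begin{recipe}[\cite{BH22}]\label{recipe}
For large $\alpha$, put $\pi_\alpha=\theta_{-\alpha}(\pi)$. Suppose that $\pi_\alpha$ has been defined and $\alpha\geq3$. If $\pi_\alpha=0$, put $\pi_{\alpha-2}=0$. Otherwise, take an order which is admissible for both $\psi_\alpha$ and $\psi_{\alpha-2}$, write $\pi_\alpha=\pi_>(\psi_\alpha,\ul,\ueta)$, and put
\[
\pi_{\alpha-2}=\pi_>(\psi_{\alpha-2},\ul,\ueta).
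\]
The threshold $d(\pi,\psi)$ is the least $\alpha\geq1$ with $\pi_\alpha\neq0$.
\end{recipe}

In \cite{BH22,Haz24}, such an order is reached by moving the added block below the blocks with $B=\frac{\alpha-1}{2}$. The choice of order does not affect $\pi_{\alpha-2}$. Indeed, the allowed orders are the linear extensions of a partial order, so any two are joined by adjacent exchanges through allowed orders. By Theorem \ref{thm construction}(3), each exchange transforms the data in the same way for $\psi_\alpha$ and for $\psi_{\alpha-2}$.

\subsection{Reduction to good parity}
For general $\psi$, write $\pi=\tau\rtimes\pi_{gp}$ as in Theorem \ref{thm gp}. M{\oe}glin's parameterization is extended by
\[
\pi_>(\psi_\alpha,\ul,\ueta)=\chi_V\tau\rtimes\pi_>((\psi_{gp})_\alpha,\ul,\ueta).
\]
The next lemma shows that Recipe \ref{recipe} then applies without change. This reduction is known (\cite[\S1.6]{BH22}, \cite[\S2]{Haz24}); we include a proof.

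\begin{lemma}\label{lem gp}
The representation $\pi_{gp}$ is determined by $\pi$ and $\tau$. For large $\alpha$, we have $\theta_{-\alpha}(\pi)=\chi_V\tau\rtimes\theta_{-\alpha}(\pi_{gp})$.
\end{lemma}

\begin{proof}
Call $\rho|\cdot|^s$ \emph{good} if $\rho$ is orthogonal and $s\in\Z$, or $\rho$ is symplectic and $s\in\frac12+\Z$. The general linear factors in the cuspidal support of a member of a packet of good parity are all good, while those of $\tau$ and $\tau^\vee$ are not. Let $\sigma$ be irreducible with only good factors. By the geometric lemma, if an irreducible $\tau\otimes\sigma'$ occurs in the Jacquet module of $\tau\rtimes\sigma$ for the inducing parabolic subgroup or its opposite, then $\sigma'=\sigma$. This gives the first claim. The same observation holds for $\chi_V\tau$.

Let $\Theta$ be the big theta lift of $\pi_{gp}$. It has finite length and unique irreducible quotient $\theta_{-\alpha}(\pi_{gp})$, so all of its constituents have the same cuspidal support, whose factors are good by Theorem \ref{thm high}. Consider Kudla's filtration of the Jacquet module of the Weil representation (\cite[Theorem 2.8]{Kud86}). On every piece but the bottom one, the cuspidal support of the general linear factor contains some $\chi_V|\cdot|^s$ with $s\in\Z$. So only the bottom piece contributes to the lift of $\pi$, and it gives a nonzero map $\chi_V\tau\rtimes\Theta\to\theta_{-\alpha}(\pi)$. Hence $\theta_{-\alpha}(\pi)\leq\chi_V\tau\rtimes\sigma$ for an irreducible $\sigma\leq\Theta$. By second adjointness, $\chi_V\tau\otimes\theta_{-\alpha}(\pi_{gp})$ occurs in the opposite Jacquet module of $\theta_{-\alpha}(\pi)$. The observation above gives $\sigma=\theta_{-\alpha}(\pi_{gp})$, and then $\chi_V\tau\rtimes\sigma$ is irreducible by Theorem \ref{thm gp}.
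\end{proof}

Thus $\pi_\alpha=\chi_V\tau\rtimes(\pi_{gp})_\alpha$ for all $\alpha$, and $d(\pi,\psi)=d(\pi_{gp},\psi_{gp})$. Raising operators do not change $\tau$, and $k_\psi=k_{\psi_{gp}}$. It therefore suffices to prove Theorem \ref{thm exact} in the case of good parity, which we assume from now on.

\section{A nonvanishing criterion}\label{sec criterion}

In this section, we prove \eqref{eqn criterion}. We first give three elementary lemmas which do not involve Arthur packets.

\subsection{Relations among Jacquet functors}
If $|y-z|=1$, then $\nu_y\times\nu_z=\langle y,z\rangle+\langle z,y\rangle$, where $\langle y,z\rangle$ is the irreducible representation of $\GL_2(F)$ with Jacquet module $\nu_y\otimes\nu_z$.

\begin{lemma}\label{lem Serre}\leavevmode
\begin{enumerate}
\item We have $[J_y,J_z]=0$ if $|y-z|\neq1$, and $[J_y,[J_y,J_z]]=0$ if $|y-z|=1$.
\item Let $u$ be a word with exactly $j$ letters of the form $J_{y\pm1}$. If $J_y^2X=0$, then
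\[
J_y^{j+1}uX=(j+1)J_y^{j}uJ_yX\qquad\text{and}\qquad J_y^{j+2}uX=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity of Jacquet modules, it is enough to check (1) on irreducible representations of $\GL_2(F)$ and $\GL_3(F)$. If $|y-z|\neq1$, then $\nu_y\times\nu_z$ is irreducible, which gives the first relation. If $|y-z|=1$, the irreducible representations with cuspidal support $\{\nu_y,\nu_y,\nu_z\}$ are $\nu_y\times\langle y,z\rangle$ and $\nu_y\times\langle z,y\rangle$ (\cite{Zel80}). The sequences $(y,y,z)$, $(y,z,y)$, $(z,y,y)$ occur in their minimal Jacquet modules with multiplicities $2,1,0$ and $0,1,2$, respectively. So $J_zJ_y^2-2J_yJ_zJ_y+J_y^2J_z$ kills both.

By (1), the $(j+1)$-st power of the derivation $[J_y,\cdot\,]$ kills $u$. That is,
\[
\sum_{i=0}^{j+1}(-1)^i\binom{j+1}{i}J_y^{j+1-i}uJ_y^i=0.
\]
Applying this to $X$ gives the first identity of (2). Applying it to $J_yX$ gives $J_y^{j+1}uJ_yX=0$, and the second identity follows from the first.
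\end{proof}

Part (1) of the next lemma is the usual property of highest derivatives, due to Jantzen and M\'inguez (see \cite[\S3]{AM23}).

\begin{lemma}\label{lem derivative}
Let $X$ be irreducible with $J_y^pX\neq0$.
\begin{enumerate}
\item If $J_y^{p+1}X=0$, then $J_y^pX=p!\,Y$ with $Y$ irreducible, and any irreducible $X'$ with $J_y^pX'=J_y^pX$ is isomorphic to $X$.
\item If $v$ is a word in the $J_z$ with $z\geq y+2$ and $vX\neq0$, then $J_y^pvX\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem standard}(1), we have $X\hookrightarrow\nu_y^p\rtimes Y$ for an irreducible $Y\leq J_y^pX$.

In (1), we have $J_yY=0$, so $J_y^p(\nu_y^p\rtimes Y)=p!\,Y$. By Frobenius reciprocity, the irreducible representation $\nu_y^p\otimes Y$ occurs in a Jacquet module of $X$, so $J_y^pX\geq p!\,Y$. Hence equality holds, and $X$ is the only constituent of $\nu_y^p\rtimes Y$ not killed by $J_y^p$. The same description applies to $X'$, with the same $Y$.

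In (2), we have $0\neq vX\leq\nu_y^p\rtimes vY$. Thus $J_y^pvX=vJ_y^pX\geq vY\neq0$.
\end{proof}

For the rest of this section, we fix $x\geq1$ and write
\[
e=J_x,\qquad f=J_{x+1}.
\]

\begin{lemma}\label{lem rank two}
Let $X$ be irreducible, and suppose that
\[
e^pX\neq0,\qquad e^{p+1}X=0,\qquad fX\neq0,\qquad f^{p+1}e^pX=0.
\]
Then $e^{p+1}fX\neq0$.
\end{lemma}

\begin{proof}
The operator $c=[e,f]$ commutes with $e$ and $f$ by Lemma \ref{lem Serre}(1). Hence $e^{p+1}fX=(p+1)ce^pX$. Suppose that this vanishes. Since $ef^r=f^re+rf^{r-1}c$, we get $ef^re^pX=0$ for all $r\geq0$. Take the largest $r$ with $f^re^pX\neq0$, so that $r\leq p$. By Lemma \ref{lem standard}(1), we have $X\hookrightarrow\nu_x^p\times\nu_{x+1}^r\rtimes Y$ with $eY=fY=0$. Decomposing $r$ copies of $\nu_x\times\nu_{x+1}$, we find $0\leq i\leq r$ such that
\[
X\leq I:=\nu_x^{p-r}\times\langle x,x+1\rangle^{r-i}\times\langle x+1,x\rangle^{i}\rtimes Y.
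\]
The first $p-i$ factors of $I$ are killed by $e^2$, and the others by $e$. So $e^{p-i+1}I=0$ by Lemma \ref{lem standard}(2), and $e^pX\neq0$ forces $i=0$. But then $f$ kills every factor of $I$, which contradicts $fX\neq0$.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{prop criterion}
Let $\pi\in\Pi_\psi$, $\alpha=2x+1\geq3$, and $k=k_\psi(x)$. Suppose that $\pi_\alpha\neq0$. Then
\begin{enumerate}
\item $e^{k+1}\pi_\alpha=(k+1)e^k\pi_{\alpha-2}$ and $e^{k+2}\pi_\alpha=0$;
\item $\pi_{\alpha-2}\neq0$ if and only if $e^{k+1}\pi_\alpha\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Order the blocks of $\psi_\alpha$ as follows. The blocks with $(\rho,\zeta)\neq(\one,-1)$ come first and those with $(\rho,\zeta)=(\one,-1)$ come last. Each of these two groups is arranged by increasing $B$, and within the second group the added block is the first with $B=x$. This order is admissible for $\psi_\alpha$ and for $\psi_{\alpha-2}$. The added block is followed by $k$ blocks $C_1<\cdots<C_k$ with $B=x$, and then by blocks with $B>x$.

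We construct $\pi_\alpha$ and $\pi_{\alpha-2}$ from the same $\pi(\Psi_\gg,\ul,\ueta)$. Let $Z$ be the stage at which the added block has just reached $(\one,x,x,-1)$, and let $w$ be the word which lowers all the later blocks. One more step for the added block is the operator $e$, so
\[
\pi_\alpha=wZ,\qquad\pi_{\alpha-2}=weZ.
\]
At the stage $Z$, the later blocks have not yet been lowered. Hence $e^2Z=0$ by Theorem \ref{thm construction}(2).

By \eqref{eqn step}, every letter of $w$ is a $J_y$ with $y\geq x+1$. The letter $f$ occurs exactly $k$ times, namely at the start of the last step of each $C_j$. Thus
\[
w=v_kfv_{k-1}\cdots v_1fv_0,
\]
where the $v_j$ are words in the $J_y$ with $y\geq x+2$. For $0\leq j\leq k$, put
\[
X_j=v_jf\cdots v_1fv_0Z,\qquad X_j'=v_jf\cdots v_1fv_0eZ.
\]
Lemma \ref{lem Serre}(2) gives
\begin{equation}\label{eqn Xj}
e^{j+1}X_j=(j+1)e^jX_j',\qquad e^{j+2}X_j=0.
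\end{equation}
Since $X_k=\pi_\alpha$ and $X_k'=\pi_{\alpha-2}$, this proves (1) and the ``if'' part of (2).

Now suppose that $\pi_{\alpha-2}\neq0$, so that $eZ\neq0$. The representations $Z$ and $X_j$ are stages in the construction of $\pi_\alpha\neq0$, so they are irreducible. We show by induction on $j$ that
\[
e^{j+1}X_j\neq0.
\]
For $j=0$, this is Lemma \ref{lem derivative}(2) applied to $Z$ and $v_0$.

Assume the claim for some $j<k$. Then $X_j$ and $X_j'$ are the stages, for $\pi_\alpha$ and $\pi_{\alpha-2}$ respectively, at which $C_{j+1}$ has one step left. At these stages it is the only block of the form $(\one,A,x+1,-1)$. Hence
\[
f^2X_j=f^2X_j'=0
\]
by Theorem \ref{thm construction}(2). Lemma \ref{lem Serre}(2), with $y=x+1$ and $u=e^j$, gives $f^{j+2}e^jX_j'=0$. By \eqref{eqn Xj}, this says that $f^{j+2}e^{j+1}X_j=0$. Also, $fX_j\neq0$ because $X_{j+1}\neq0$. So Lemma \ref{lem rank two} applies to $X_j$ with $p=j+1$, and $e^{j+2}fX_j\neq0$. Finally, $fX_j$ is irreducible by Lemma \ref{lem derivative}(1), and Lemma \ref{lem derivative}(2) applied to $fX_j$ and $v_{j+1}$ gives $e^{j+2}X_{j+1}\neq0$.

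The case $j=k$ of the claim completes the proof of (2).
\end{proof}

\section{Obstructions and proof of Theorems \ref{thm main} and \ref{thm exact}}\label{sec proof}

\subsection{Obstructions}
The following is all that we need to know about raising operators.

\begin{lemma}\label{lem count}
If $T$ is a raising operator, then $k_{T(\psi)}(x)\leq k_\psi(x)$ for every integer $x\geq1$.
\end{lemma}

\begin{proof}
Consider the multiset of the entries $\beta$ of the summands $[A,\beta]_{\chi_V}$. The multiplicity of $-x$ in it is $k_\psi(x)$. The operator $ui_{i,j}$ either preserves this multiset or deletes the positive entry $\beta_j=A_i+1$. Thus $ui_{i,j}^{-1}$ can only add a positive entry, and $dual\circ ui_{i,j}\circ dual$ can only delete a negative entry. The operator $dual_i^-$ changes no integral entry.
\end{proof}

We next show that a drop in this count obstructs the recipe, and that two recipes cannot separate where the counts agree. For $\pi\in\Pi_\psi\cap\Pi_{\psi'}$, let $\pi_\alpha$ and $\pi'_\alpha$ be the outputs of Recipe \ref{recipe} for $\psi$ and $\psi'$.

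\begin{lemma}\label{lem obstruction}
Let $\alpha=2x+1\geq3$, and suppose that $\pi_\alpha=\pi'_\alpha\neq0$.
\begin{enumerate}
\item If $k_{\psi'}(x)<k_\psi(x)$, then $\pi_{\alpha-2}=0$.
\item If $k_{\psi'}(x)=k_\psi(x)$, then $\pi_{\alpha-2}=\pi'_{\alpha-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=J_x$ and $k=k_\psi(x)$. In (1), we have $k+1\geq k_{\psi'}(x)+2$. So Proposition \ref{prop criterion}(1) for $\psi'$ gives $e^{k+1}\pi_\alpha=0$, and Proposition \ref{prop criterion}(2) for $\psi$ gives $\pi_{\alpha-2}=0$.

In (2), Proposition \ref{prop criterion}(1) gives
\[
e^k\pi_{\alpha-2}=\tfrac{1}{k+1}e^{k+1}\pi_\alpha=e^k\pi'_{\alpha-2},
\]
and shows that $e$ kills this element. If the element is zero, then $\pi_{\alpha-2}$ and $\pi'_{\alpha-2}$ both vanish by Proposition \ref{prop criterion}(2). Otherwise both are irreducible, and they are isomorphic by Lemma \ref{lem derivative}(1).
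\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm exact}]
Let $D$ be the maximum in Theorem \ref{thm exact}. By Lemma \ref{lem count}, we have $k_{\psi'}(x)\leq k_\psi(x)$ for all $x\geq1$, with equality when $2x+1>D$. Also, $\pi'_\alpha\neq0$ for $\alpha\geq D$. For large $\alpha$, both $\pi_\alpha$ and $\pi'_\alpha$ equal $\theta_{-\alpha}(\pi)$. Descending induction with Lemma \ref{lem obstruction}(2) therefore gives
\[
\pi_\alpha=\pi'_\alpha\neq0\qquad\text{for all }\alpha\geq D.
\]
If $D=1$, we conclude that $d(\pi,\psi)=D$. Let $D=2x+1\geq3$. If $k_{\psi'}(x)<k_\psi(x)$, then $\pi_{D-2}=0$ by Lemma \ref{lem obstruction}(1). If not, then $D=d(\pi,\psi')$, and $\pi_{D-2}=\pi'_{D-2}=0$ by Lemma \ref{lem obstruction}(2). In both cases $d(\pi,\psi)=D$, which proves Theorem \ref{thm exact}. Taking $\psi'=T(\psi)$ gives Theorem \ref{thm main}.
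\end{proof}

We close with a small example in which the inequality is strict.

\begin{exmp}\label{exmp}
Let $\chi_V\neq\one$ and $G=\Sp_4(F)$. Consider
\begin{align*}
\psi&=(\chi_V\otimes S_1\otimes S_3)\oplus\chi_V\oplus\one,\\
\psi'&=(\chi_V\otimes S_2\otimes S_2)\oplus\one,\\
\psi''&=(\chi_V\otimes S_3\otimes S_1)\oplus\chi_V\oplus\one.
\end{align*}
An operator $dual\circ ui\circ dual$ takes $\psi$ to $\psi'$, and an operator $ui^{-1}$ takes $\psi'$ to $\psi''$. All three packets contain the supercuspidal representation $\pi$ obtained by lifting the determinant character of $\OO(V_2)$. We lift $\pi$ to the tower of $V_2$, which is its going down tower. By \cite[Theorem 4.3]{AG17}, $\theta_{-1}(\pi)$ is tempered with parameter $\psi''_1$, so $d(\pi,\psi'')=1$ by Theorem \ref{thm BH}. The only nonzero count for these three parameters is $k_\psi(1)=1$. Hence Theorem \ref{thm exact} gives
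\[
d(\pi,\psi')=1,\qquad d(\pi,\psi)=3.
\]
\end{exmp}

\begin{rmk}\label{rmk compare}
By the proof of Lemma \ref{lem count}, the only raising operator that can change the threshold is $dual\circ ui_{i,j}\circ dual$ with $ui_{i,j}$ of type 3' and $\rho=\chi_V$. If it deletes the entry $\beta=-x$, then
\[
d(\pi,\psi)=\max\{d(\pi,T(\psi)),\,2x+1\}.
\]
This differs from the obstructions stated in Lemmas 4.1--4.3 of the March 2024 version of \cite{Haz24}. For instance, Lemma 4.2 there would give $d(\pi,\psi)\geq5$ in Example \ref{exmp}. The value $3$ agrees with \cite[Theorem B]{BH22}, which gives $d(\pi,\psi)<5$ because $\pi$ first occurs on the going up tower at $\alpha=5$.
\end{rmk}

\begin{thebibliography}{Moe11b}

\bibitem[Ada89]{Ada89} J. Adams, \emph{$L$-functoriality for dual pairs}, Ast\'erisque \textbf{171--172} (1989), 85--129.

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ., vol. 61, 2013.

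\bibitem[Ato23]{Ato23} H. Atobe, \emph{The set of local $A$-packets which contain a given representation}, J. Reine Angew. Math. \textbf{804} (2023), 263--286.

\bibitem[AG17]{AG17} H. Atobe and W. T. Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}, Invent. Math. \textbf{210} (2017), 341--415.

\bibitem[AM23]{AM23} H. Atobe and A. M\'inguez, \emph{The explicit Zelevinsky--Aubert duality}, Compos. Math. \textbf{159} (2023), 380--418.

\bibitem[BH22]{BH22} P. Baki\'c and M. Hanzer, \emph{Theta correspondence and Arthur packets: on the Adams conjecture}, arXiv:2211.08596.

\bibitem[GT16]{GT16} W. T. Gan and S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 473--493.

\bibitem[Gro99]{Gro99} I. Grojnowski, \emph{Affine $\widehat{\mathfrak{sl}}_p$ controls the representation theory of the symmetric group and related Hecke algebras}, arXiv:math/9907129.

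\bibitem[Haz24]{Haz24} A. Hazeltine, \emph{The Adams conjecture and intersections of local Arthur packets}, arXiv:2403.17867.

\bibitem[HLL22]{HLL22} A. Hazeltine, B. Liu, and C.-H. Lo, \emph{On the intersection of local Arthur packets for classical groups and applications}, arXiv:2201.10539.

\bibitem[Kud86]{Kud86} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. \textbf{83} (1986), 229--255.

\bibitem[M{\oe}10]{Moe10} C. M{\oe}glin, \emph{Holomorphie des op\'erateurs d'entrelacement normalis\'es \`a l'aide des param\`etres d'Arthur}, Canad. J. Math. \textbf{62} (2010), 1340--1386.

\bibitem[M{\oe}11a]{Moe11b} C. M{\oe}glin, \emph{Image des op\'erateurs d'entrelacements normalis\'es et p\^oles des s\'eries d'Eisenstein}, Adv. Math. \textbf{228} (2011), 1068--1134.

\bibitem[M{\oe}11b]{Moe11c} C. M{\oe}glin, \emph{Conjecture d'Adams pour la correspondance de Howe et filtration de Kudla}, Arithmetic geometry and automorphic forms, Adv. Lect. Math., vol. 19, Int. Press, 2011, 445--503.

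\bibitem[MT02]{MT02} C. M{\oe}glin and M. Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. \textbf{15} (2002), 715--786.

\bibitem[Ste03]{Ste03} J. R. Stembridge, \emph{A local characterization of simply-laced crystals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4807--4823.

\bibitem[Tad95]{Tad95} M. Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra \textbf{177} (1995), 1--33.

\bibitem[Xu17]{Xu17} B. Xu, \emph{On M{\oe}glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Canad. J. Math. \textbf{69} (2017), 890--960.

\bibitem[Xu21]{Xu21} B. Xu, \emph{A combinatorial solution to M{\oe}glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $O(N)$}, J. Inst. Math. Jussieu \textbf{20} (2021), 1091--1204.

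\bibitem[Zel80]{Zel80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
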